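# Detecting the stochastic gravitational wave background with TianQin when the noise spectra are unknown

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single space-borne detector must separate the stochastic gravitational wave background (SGWB) from its own noise. The existing forecast for TianQin does so by taking the shapes of twelve noise spectra as known. We remove this assumption. We find that the rotation of the constellation gives an isotropic, unpolarized background an imaginary $A$–$E$ cross spectrum that uncorrelated acceleration noise of any spectrum cannot reproduce. At 1 mHz, this lowers the level at which a background can hide in the noise by six orders of magnitude relative to the null-channel bound. We construct a statistic with a guaranteed false-alarm bound for arbitrary noise spectra, including real correlations between the two test masses of a satellite. To leading order, no valid statistic collects evidence faster. With 2.5 years of data and ideal drag-free control, the detection limits are $\Omega_{\rm PL}=1.7\times10^{-9}$, $\Omega_{\rm Flat}=2.3\times10^{-9}$ and $\Omega_{\rm SP}=1.0\times10^{-9}$ for power-law, flat and single-peak spectra. These are about 50, 4 and 270 times lower than a nonrotating triangle with unknown noise could reach in unlimited time.

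## I. INTRODUCTION

Gravitational waves that are too weak or too numerous to be resolved add up to an SGWB [1,2]. Two kinds of origin are expected in the mHz band.

*Astrophysical origin.* Compact binaries produce a Galactic foreground and a nearly isotropic extragalactic background, which trace the populations of these systems.

*Cosmological origin.* Inflation, phase transitions and cosmic strings can leave backgrounds of very uncertain shape [3]. Some are loud. The formation of primordial black hole dark matter, for example, can give a mHz peak with energy density of order $10^{-9}$ to $10^{-8}$ [4].

Ground-based detectors have set upper limits on the SGWB [5], and pulsar timing has found evidence for one [6]. Both rely on correlating instruments with independent noise. TianQin [7], operating alone, does not have that option.

The usual substitute is a null channel [8] combined with a noise model [9]. Cheng *et al.* [10] applied this approach to TianQin. They showed that the imaginary parts of the noise cross spectra separate the two position noises of an arm, and obtained three-month limits between $1.3\times10^{-12}$ and $9.0\times10^{-12}$. Their twelve noise spectra have free amplitudes but exactly known shapes.

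Later studies included unequal arms [11] and replaced the fixed shapes by splines [12–14]. The sensitivity then degrades by one to two orders of magnitude [13] and depends on the noise prior [14]. The strongest result we know that needs no spectral assumption is that of Muratore *et al.* [15] (see also [16]), who use the null channel to bound the noise in the sensitive channels. The bound is weak because the null channel barely responds to acceleration noise. Correlations between neighboring test masses are a further source of bias [17].

In this paper we show that the rapid rotation of TianQin breaks the degeneracy between the SGWB and acceleration noise. We find the condition under which a background can be imitated by noise, give a test that is valid for all noise spectra, and show that it is optimal to leading order. Several ingredients are known:

- the helicity-dependent frequency shift seen by a rotating antenna [18];
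- the tidal forcing of orbits by gravitational waves [19];
- imaginary cross spectra as probes of circular polarization [20];
- the theory of e-values [21].

To our knowledge, they have not been combined to separate an unpolarized background from unknown noise. All results are analytic.

Section II defines the backgrounds. Section III gives the noise and the response of the rotating detector. Section IV presents the test and the detection limits, and Sec. V discusses their range of validity. The derivations are in the appendices.

## II. FUNDAMENTALS OF THE STOCHASTIC BACKGROUND

We take the SGWB to be Gaussian, stationary, isotropic and unpolarized. At any one point, the transverse-traceless strain then obeys [1,2]

$$
\langle h_{ij}(f)h^*_{kl}(f')\rangle=\frac{S_h(f)}{10}\,\delta(f-f')\Big(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac23\delta_{ij}\delta_{kl}\Big),\qquad S_h=\frac{3H_0^2}{2\pi^2}\frac{\Omega_{\rm gw}}{f^3}.\tag{1}
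$$

Spectra are one-sided, the time dependence is $e^{i\omega t}$ with $\omega=2\pi f$, and $H_0=67\ {\rm km\,s^{-1}Mpc^{-1}}$. We assume that $\Omega_{\rm gw}$ is smooth and write $\alpha(f)=d\ln\Omega_{\rm gw}/d\ln f$. We use the three spectra of Ref. [10], with $f_{\rm ref}=3$ mHz.

- **Power law:** $\Omega_{\rm gw}=\Omega_{\rm PL}(f/f_{\rm ref})^{2/3}$.
- **Flat:** $\Omega_{\rm gw}=\Omega_{\rm Flat}$.
- **Single peak:** $\Omega_{\rm gw}=\Omega_{\rm SP}\exp\{-[\log_{10}(f/f_{\rm ref})]^2/0.2^2\}$.

As in Ref. [10], we leave out resolvable sources, glitches and the Galactic foreground.

## III. PRINCIPLES FOR SGWB DETECTION WITH A ROTATING TIANQIN

The satellites $k=0,1,2$ move on a circular orbit of radius $R=10^8$ m, at azimuths $\phi_k=2\pi f_ot+2\pi k/3$. The orbital frequency is $f_o=3.18\ \mu$Hz and the arm length is $L=\sqrt3R$. We consider the band from 0.1 mHz to 0.1 Hz. With $x=f/{\rm mHz}$, the two small parameters are

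$$
\epsilon=\frac{f_o}{f}=\frac{3.18\times10^{-3}}{x},\qquad u=\frac{\omega L}{c}=3.63\times10^{-3}\,x.\tag{2}
$$

The model of Ref. [10] is the case $\epsilon=0$. We neglect corrections to light propagation of order $v/c=7\times10^{-6}$.

### A. Noise model

Let $\boldsymbol\xi_k=(\xi_r,\xi_t)$ be the radial and along-track displacement of satellite $k$. The unit vectors toward satellites $k\pm1$ are $\mathbf n^\pm=(-\sqrt3/2,\pm1/2)$, and we put $q_k^\pm=\mathbf n^\pm\cdot\boldsymbol\xi_k$. In units of length, the link received at $k$ from $k\pm1$ records

$$
\eta_k^\pm=-q_k^\pm-e^{-iu}q^\mp_{k\pm1}+p_k^\pm+e^{-iu}C_{k\pm1}-C_k ,\tag{3}
$$

where $p^\pm_k$ is position noise and $C_k$ is laser noise.

Under ideal drag-free control, a satellite and its two test masses move together [22]. Appendix D relaxes this. A perturbing acceleration $\mathbf g$ then acts through the Hill equations [23],

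$$
-\omega^2M\boldsymbol\xi=\mathbf g,\qquad M=\begin{pmatrix}\mu&2i\epsilon\\-2i\epsilon&1\end{pmatrix},\qquad \mu=1+3\epsilon^2.\tag{4}
$$

The acceleration noises $a_k^\pm$ of the two test masses fix the noise part of $\mathbf g$ through $\mathbf n^\pm\cdot\mathbf g_k=a_k^\pm$.

We consider two classes of stationary Gaussian noise.

- In $\mathcal N_0$, the twelve noises $p_k^\pm,a_k^\pm$ are independent, and their spectra are arbitrary nonnegative functions of $f$.
- In the larger class $\mathcal N$, the pair $a_k^+,a_k^-$ on each satellite may also have an arbitrary real cross spectrum. This includes the correlation models of Ref. [17].

No smoothness, upper bound or equality of the noise spectra is assumed.

From the usual time-delay interferometry channels $A,E,T$ [24] we form

$$
D_\pm=\frac{E\pm iA}{6\sqrt2\,\sin u},\qquad D_0=\frac{T}{4\sin u\,\sin(u/2)},\tag{5}
$$

with spectra $S_\pm$ and $S_0$. The difference $S_+-S_-=-{\rm Im}\,S_{AE^*}/(18\sin^2u)$ measures the imaginary cross spectrum. Appendix A shows that every noise in $\mathcal N$ gives

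$$
\begin{aligned}
S^n_\pm&=(1\mp2\epsilon\kappa)^2F_r+(\kappa\mu\mp2\epsilon)^2F_t+\frac{2+\cos u}{9}(P^++P^-)\pm\frac{\sqrt3\sin u}{9}(P^+-P^-),\\
S^n_0&=4\sin^2\frac u2\,\big(4\epsilon^2F_r+\mu^2F_t\big)+P^++P^- ,
\end{aligned}\tag{6}
$$

where $\kappa=(1+2\cos u)/3$. Here $P^\pm$ is the spectrum of $p^\pm_k$ averaged over the satellites. Likewise, $F_{r,t}$ are the averaged spectra of $g_{r,t}$, divided by $\omega^4(1-\epsilon^2)^2$. In $\mathcal N_0$ one has

$$F_t=3F_r=\frac{2S_a}{\omega^4(1-\epsilon^2)^2},$$

where $S_a$ is the mean of the six acceleration spectra. The ratio $S_+/S_-$ of acceleration noise is therefore set by the Coriolis force and does not depend on the noise spectra.

### B. Response function

The background is stationary in the nonrotating frame, so $D_+$ and $D_-$ sample it at different frequencies. In the long-wavelength limit, Appendix A gives

$$
S^h_\pm(f)=\frac{L^2}{10}\,\mathcal T(\pm\epsilon)^2\,S_h(f\pm2f_o),\qquad 
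\mathcal T(\epsilon)=\frac{(1+2\epsilon)^2(1-2\epsilon+\frac32\epsilon^2)}{1-\epsilon^2}.\tag{7}
$$

The null channel has $S_0^h/S^h_\pm=O(u^4,u^2\epsilon^2)$.

From now on we express all spectra as energy densities by multiplying them by $20\pi^2f^3/(3H_0^2L^2)$. Let $\Omega_a$ and $\Omega_p$ denote $8S_a/(3\omega^4)$ and $(P^++P^-)/3$ in these units. For noise in $\mathcal N_0$, the leading terms of the total spectra are

$$
\begin{aligned}
S_\pm&\simeq\Omega_{\rm gw}\,[1\pm2\epsilon(\alpha-1)]+\Omega_a\,(1\mp4\epsilon)+\Omega_p\Big(1\pm\frac{u}{\sqrt3}\,\frac{P^+-P^-}{P^++P^-}\Big),\\
S_0&\simeq3\Omega_p+\tfrac34u^2\Omega_a .
\end{aligned}\tag{8}
$$

The fractional asymmetry of the background differs from that of acceleration noise by $2\epsilon(1+\alpha)$. Position noise can also produce an asymmetry, but its size is bounded by $S_0$. The difference vanishes identically only for $\Omega_{\rm gw}\propto1/f$, whose tidal force is white.

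For forecasts we take the true noise to be uncorrelated and nominal on every link [10]:

$$P^\pm=S_p=10^{-24}\,{\rm m^2/Hz},\qquad S_a=10^{-30}(1+0.1/x)\,{\rm m^2s^{-4}/Hz}.$$

This gives

$$
\Omega_a=7.96\times10^{-10}\,\frac{1+0.1/x}{x},\qquad \Omega_p=3.10\times10^{-13}\,x^3.\tag{9}
$$

The validity of the test will not depend on these values.

## IV. SEARCH METHOD AND RESULTS

### A. Inference without a noise prior

A Bayes factor requires a prior on the noise spectra. We use an e-value instead [21]. This is a statistic $K\ge0$ with $\langle K\rangle\le1$ for every admissible noise when no background is present. Markov's inequality then bounds the false-alarm probability:

$$
{\rm Prob}(\ln K\ge b)\le e^{-b}.\tag{10}
$$

E-values from independent observing windows can be multiplied, and e-values for different signal templates can be averaged. We adopt the threshold $b=5$, the number used for the log Bayes factor in Ref. [10].

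### B. Likelihood and test statistic

We keep the likelihood of Refs. [9,10]. The vectors $(D_+,D_-,D_0)$ in bins of width $1/T_{\rm obs}$ are independent, circular complex Gaussian variables. We normalize them so that $\langle|D_m|^2\rangle=S_m$.

In each bin, choose a sign $\sigma=\pm1$ and a weight $W\ge0$ before looking at the data. Define

$$
Q=|D_\sigma|^2-\rho\,|D_{-\sigma}|^2-\lambda\,|D_0|^2,\qquad K=\prod_{\rm bins}\Big[1+\tfrac12\sin(2WQ)\Big],\tag{11}
$$

where

$$
\begin{aligned}
\rho&=\max\Big\{\Big(\frac{1-2\sigma\epsilon\kappa}{1+2\sigma\epsilon\kappa}\Big)^2,\ \Big(\frac{\kappa\mu-2\sigma\epsilon}{\kappa\mu+2\sigma\epsilon}\Big)^2\Big\},\\
\lambda&=\max\Big\{0,\ \frac{(1-\rho)(2+\cos u)+\sqrt3(1+\rho)\sin u}{9}\Big\}.
\end{aligned}\tag{12}
$$

These coefficients depend only on the frequency and the orbit.

**Result 1 (Appendix B).** *For every noise in $\mathcal N$ and every choice of signs and weights, $\langle K\rangle\le1$ in the absence of a background.*

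Within the stated model, this is exact in $\epsilon$ and $u$ and holds for any number of bins. Poorly chosen weights cost sensitivity but cannot invalidate Eq. (10).

### C. Degeneracy between signal and noise

We call a background *hidden* at $f$ if background plus noise has the same $3\times3$ covariance as some pure noise in $\mathcal N_0$. If it is hidden throughout the band, no valid test detects it with a probability above the false-alarm level, however long the observation.

**Result 2 (Appendix C).** *Let the true noise be uncorrelated and equal on all links. The background is hidden at $f$ if and only if*

$$
\Omega_{\rm gw}\le\frac{\Omega_p}{u^2/4+2\sqrt3\,\epsilon\,|1+\alpha|/u}.\tag{13}
$$

*The coefficients $1/4$ and $1+\alpha$ have corrections of order $\epsilon^2$ and $u^2$.*

Without rotation, the right-hand side becomes

$$
\Omega_{\rm null}=\frac{4\Omega_p}{u^2}=9.41\times10^{-8}\,x .\tag{14}
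$$

This is the sharp form, for TianQin, of the null-channel criterion of Ref. [15]. If noise in $\mathcal N$ is allowed, a nonrotating triangle cannot identify a background of any amplitude in this band (Appendix C).

With rotation, the second term in the denominator of Eq. (13) exceeds the first by the factor $9.2\times10^5\,|1+\alpha|/x^4$. For $|1+\alpha|\sim1$, this is $10^6$ at 1 mHz and $10^4$ at 3 mHz. The background then ceases to be hidden once $|1+\alpha|\,\Omega_{\rm gw}$ exceeds

$$
\Omega_{\rm rot}=\frac{u\,\Omega_p}{2\sqrt3\,\epsilon}=1.02\times10^{-13}\,x^5.\tag{15}
$$

### D. Detection limit

For a finite observation, the limit is set mainly by statistical fluctuations. Define

$$
Y(f)=\frac{\max\{0,\ |1+\alpha|\,\Omega_{\rm gw}-\Omega_{\rm rot}\}}{\Omega_{\rm gw}+\Omega_a+\Omega_p},\qquad 
\mathcal I=4T_{\rm obs}f_o^2\int\frac{Y^2}{f^2}\,df .\tag{16}
$$

**Result 3 (Appendix B).** *Let the true noise be uncorrelated and equal on all links. To leading order in $\epsilon$ and $u$:*

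*(i) The choice $\sigma={\rm sign}(1+\alpha)$ and $W=\max\{0,\langle Q\rangle\}/\langle Q^2\rangle$ gives $\langle\ln K\rangle=\mathcal I$.*

*(ii) If $\Omega_{\rm gw}\le\Omega_{\rm null}$ throughout the band, every e-value $K'$ obeys $\langle\ln K'\rangle\le\mathcal I$, even if it is valid only for $\mathcal N_0$.*

Part (i) has one exception. Where $\alpha<-1$ and $f<2.5$ mHz, $\Omega_{\rm rot}$ must be replaced by $2\Omega_p<10^{-11}$. This does not occur for our three spectra. Parts (i) and (ii) together show that protection against real test-mass correlations costs nothing at leading order.

We define the detection limit by $\mathcal I=5$, where a matched test fires about half the time. Five years of TianQin's three-months-on, three-months-off operation give $T_{\rm obs}=2.5$ yr. The noise spectra may differ between windows. Table I lists the limits, which are evaluated in Appendix E.

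**Table I.** Detection limits with unknown noise spectra.

| Amplitude | No rotation, $\mathcal N_0$, any $T_{\rm obs}$ | No rotation, $\mathcal N$ | This work, $\mathcal N$, 2.5 yr | Gain |
|---|---|---|---|---|
| $\Omega_{\rm PL}$ | $\ge9.1\times10^{-8}$ | undetectable | $1.7\times10^{-9}$ | 50 |
| $\Omega_{\rm Flat}$ | $\ge9.4\times10^{-9}$ | undetectable | $2.3\times10^{-9}$ | 4 |
| $\Omega_{\rm SP}$ | $\ge2.7\times10^{-7}$ | undetectable | $1.0\times10^{-9}$ | 270 |

The single peak gains most because its slopes are steep. In one three-month window its limit is $3\times10^{-8}$, already nine times below the nonrotating bound. The two broad spectra need more than one window to pass theirs.

## V. SUMMARY AND DISCUSSION

Reference [10] used the imaginary cross spectrum to break a degeneracy among noise parameters. We have shown that, once rotation is included, it also breaks the degeneracy between noise and the SGWB. TianQin alone can then detect backgrounds near $10^{-9}$ without knowing any noise spectrum.

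Our limits are two to three orders of magnitude above those obtained with known spectral shapes. By Result 3(ii), this loss is unavoidable in the present model. The two methods are complementary: a parametric search reaches weaker signals, while the present test can confirm a loud one independently of the spectral model. The evidence scales as $f_o^2$, so the method favors geocentric detectors.

Three assumptions deserve attention.

*The suspension response must be known.* Table I assumes ideal control, whereas real suspension loops have finite bandwidth [25]. Suppose the test masses follow the satellite transversely with a known transfer function $G(f)$. Result 1 then holds with a recomputed $\rho$, and $1+\alpha$ becomes $\alpha-1+2\,{\rm Re}\,G$ (Appendix D). In the opposite limit $G=0$, the flat limit is unchanged and the single-peak evidence falls by about 20%. The power law, however, no longer reaches the threshold through this effect.

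*Other correlations must be small.* An imaginary coherence $\gamma$ between $a_k^+$ and $a^-_k$, averaged over the satellites, adds $\pm(\sqrt3/2)\gamma\,\Omega_a$ to $S_\pm$. At the limits of Table I, this is negligible only if $|\gamma|\ll0.02$. Environmental disturbances shared by different satellites also lie outside $\mathcal N$.

*The arms are equal and constant.* We expect TianQin's arm mismatch of about $10^{-3}$ to matter little, provided the symmetric Sagnac channel replaces $T$ [15]. We have not derived this. Realistic orbits and the Galactic foreground are left for future work.

## APPENDIX A: CROSS SPECTRA

**Channels.** For a quantity $V_k$ defined on the satellites, let $\tilde V_m=3^{-1/2}\sum_kV_ke^{-ik\theta}$, with $\theta=2\pi m/3$ and $m=0,\pm1$. With $z=e^{-iu}$, the Michelson variables $(X,Y,Z)=(X_0,X_1,X_2)$ are

$$X_k=(1-z^2)\big(\eta^+_k+z\eta^-_{k+1}-\eta^-_k-z\eta^+_{k-1}\big).$$

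Their transforms are $\tilde X_m=2iz^{1/2}(1-z^2)\,d_m$, where

$$
d_m=e^{-i\theta/2}s_+\tilde\eta^+_m+e^{i\theta/2}s_-\tilde\eta^-_m,\qquad s_\pm=\sin\frac{\theta\pm u}{2}.\tag{A1}
$$

The definitions $A=(Z-X)/\sqrt2$, $E=(X-2Y+Z)/\sqrt6$ and $T=(X+Y+Z)/\sqrt3$ give

$$\tilde X_0=T,\qquad \tilde X_{\pm1}=-e^{\mp2\pi i/3}(E\pm iA)/\sqrt2 .$$

Up to phases, which we drop, $D_\pm=\frac23d_{\pm1}$ and $D_0=d_0/\sin(u/2)$.

Insert Eq. (3) into Eq. (A1). The laser noise cancels, and the displacements contribute $-2z^{1/2}(\beta\tilde q^++\beta^*\tilde q^-)$, where

$$2\beta=\sin\theta+i(\cos\theta-\cos u).$$

This contribution equals $z^{1/2}[\sqrt3\sin\theta\,\tilde\xi_r+i(\cos u-\cos\theta)\tilde\xi_t]$. The displacement parts of the channels are therefore

$$D_\pm=\tilde\xi_r\pm i\kappa\tilde\xi_t,\qquad D_0=2\sin(u/2)\,\tilde\xi_t,$$

each evaluated at its own $m$. Inverting Eq. (4) gives

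$$
D_\pm=-\frac{(1\mp2\epsilon\kappa)\,\tilde g_r\pm i(\kappa\mu\mp2\epsilon)\,\tilde g_t}{\omega^2(1-\epsilon^2)},\qquad 
D_0=-2\sin\frac u2\;\frac{2i\epsilon\,\tilde g_r+\mu\,\tilde g_t}{\omega^2(1-\epsilon^2)}.\tag{A2}
$$

**Noise.** The noise accelerations are $g_r=-(a^++a^-)/\sqrt3$ and $g_t=a^+-a^-$. In $\mathcal N$ their spectral matrix is real. Since the satellites are independent, each $\tilde{\mathbf g}_m$ has the satellite average of this matrix.

In Eq. (A2), the coefficients of $\tilde g_r$ and $\tilde g_t$ differ in phase by $90^\circ$. The real cross spectrum thus drops out, leaving the $F$ terms of Eq. (6).

Position noise contributes $s_+^2P^++s_-^2P^-$ to the spectrum of $d_m$. For $m=\pm1$,

$$s_+^2+s_-^2=1+\tfrac12\cos u,\qquad s_+^2-s_-^2=\pm\tfrac{\sqrt3}{2}\sin u .$$

This completes Eq. (6). At $\epsilon=0$, it reproduces the equal-noise spectra of $A$, $E$ and $T$ in Ref. [10], as well as the imaginary $A$–$E$ term found there.

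**Signal.** In the freely falling geocentric frame, a long wave exerts the acceleration $\frac12\ddot h_{ij}X^j$ at position $X^j$ [19]. Take nonrotating axes 1 and 2 in the orbital plane, and set

$$H=\tfrac12(h_{11}-h_{22})+ih_{12},\qquad B=\tfrac12(h_{11}+h_{22}).$$

On satellite $k$,

$$
g_r+ig_t=\frac R2\big(\ddot B+\ddot H\,e^{-2i\phi_k}\big).\tag{A3}
$$

By Eq. (1), $H$ has the spectrum $\frac25S_h$, is uncorrelated with $B$, and obeys $\langle H(t)H(t')\rangle=0$. The acceleration (A3) is therefore stationary in the rotating frame.

Since $e^{-4\pi ik/3}=e^{2\pi ik/3}$, the $H$ term belongs entirely to $m=+1$, and its complex conjugate belongs to $m=-1$. For $m=+1$,

$$
\tilde g_t=-i\tilde g_r,\qquad \tilde g_r(f)=-\frac L4\,\omega^2(1+2\epsilon)^2H(f+2f_o).
$$

Equation (A2) with $\kappa=1$ now gives $D_+=\frac L2\mathcal T(\epsilon)H(f+2f_o)$. The case $m=-1$ follows by reversing $f_o$. This proves Eq. (7).

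The $B$ term has $m=0$ and is radial, so its amplitude in $D_0$ is suppressed by $u\epsilon$. The static response of $T$ is suppressed by $u^3$ in amplitude [8,9], which corresponds to $u^2$ in $D_0$.

Two symmetries control the finite-arm corrections. Reflecting the orbit exchanges $D_\pm$ and reverses $\epsilon$. Complex conjugation of the real data exchanges $D_\pm$ and reverses both $\epsilon$ and $u$. Hence $S^h_+-S^h_-$ is odd in $\epsilon$ and even in $u$, while the sum is even in both. The asymmetry $2\epsilon(\alpha-1)$ in Eq. (8) thus has corrections only of order $\epsilon^3$ and $\epsilon u^2$.

## APPENDIX B: BOUNDS ON THE EVIDENCE

**Result 1.** By Eq. (6), $\langle Q\rangle$ is linear in the nonnegative quantities $F_r,F_t,P^+,P^-$. The choice of $\rho$ makes the first two coefficients nonpositive, and the choice of $\lambda$ does the same for the last two. Thus $\langle Q\rangle\le0$.

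Let $\mathsf C$ be the full covariance of $(D_\sigma,D_{-\sigma},D_0)$, which need not be diagonal. By Sylvester's law of inertia, and by continuity if $\mathsf C$ is singular, the matrix

$$2W\,\mathsf C^{1/2}\,{\rm diag}(1,-\rho,-\lambda)\,\mathsf C^{1/2}$$

has eigenvalues $\nu_1,-\nu_2,-\nu_3$ with all $\nu_i\ge0$. Its trace is $2W\langle Q\rangle\le0$, so $\nu_1\le\nu_2+\nu_3$. The Gaussian integral gives

$$
\langle e^{2iWQ}\rangle=\frac1{(1-i\nu_1)(1+i\nu_2)(1+i\nu_3)}.\tag{B1}
$$

The phase of this number is $\arctan\nu_1-\arctan\nu_2-\arctan\nu_3$, which exceeds $-\pi$. It is at most zero because the arctangent is increasing and subadditive on $[0,\infty)$. Hence $\langle\sin2WQ\rangle\le0$. The factors of $K$ are positive and independent, so $\langle K\rangle\le1$.

**Result 3(i).** Let $S=\Omega_{\rm gw}+\Omega_a+\Omega_p$. Using $\rho\simeq1-8\sigma\epsilon$, the contributions to $\langle Q\rangle$ are as follows.

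- The background gives $4\epsilon|1+\alpha|\,\Omega_{\rm gw}$.
- Acceleration noise gives only terms of third order in $(\epsilon,u)$. The two ratios in Eq. (12) differ by $O(\epsilon^3,\epsilon u^2)$, and the acceleration part of $\lambda S_0$ is $O(\lambda u^2\Omega_a)$.
- Position noise gives $-(2u/\sqrt3)\,\Omega_p=-4\epsilon\,\Omega_{\rm rot}$ when $\lambda>0$.

The case $\lambda=0$ requires $\sigma=-1$ and $4\epsilon\ge u/\sqrt3$, that is, $f<2.5$ mHz. Position noise then gives $-8\epsilon\,\Omega_p$, which is the stated exception.

Outside that case, $\langle Q\rangle=2S\chi$ with $\chi=2\epsilon Y$ wherever $W>0$. For identical satellites the three $D_m$ are independent, so $\langle Q^2\rangle\simeq2S^2$ and $W\simeq\chi/S$.

The function $\ln(1+\frac12\sin2y)$ has a bounded third derivative. It therefore equals $y-y^2/2+O(|y|^3)$ uniformly in $y$. Each bin contributes

$$
\frac{\langle Q\rangle^2}{2\langle Q^2\rangle}+O(\chi^3)=\chi^2\,[1+O(\epsilon,u)]\tag{B2}
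$$

to $\langle\ln K\rangle$. There are $T_{\rm obs}$ bins per unit frequency, and summing over them gives $\mathcal I$.

**Result 3(ii).** Let $p_1$ be the true density of the data, and let $p_0$ be the density for any noise in $\mathcal N_0$. Jensen's inequality gives

$$\langle\ln(K'p_0/p_1)\rangle_1\le\ln\langle K'\rangle_0\le0 .$$

If both covariances are diagonal, with variance ratios $r_m=S_m^{(1)}/S_m^{(0)}$, it follows that

$$
\langle\ln K'\rangle_1\le\Big\langle\ln\frac{p_1}{p_0}\Big\rangle_1=\sum_{\rm bins}\sum_m(r_m-1-\ln r_m).\tag{B3}
$$

We build $p_0$ from the shifted spectra of Eq. (C2) below. Where both shifted position spectra are nonnegative, all $r_m=1$. Elsewhere the shifted $P^{-\sigma}$ is negative and equals $-t$, with

$$t=\tfrac32\Big[\Omega_{\rm gw}\Big(\frac{u^2}{4}+\frac{2\sqrt3\,\epsilon|1+\alpha|}{u}\Big)-\Omega_p\Big].$$

Raise it to zero and lower $P^\sigma$ by $t$. The result is admissible, because $\Omega_{\rm gw}\le\Omega_{\rm null}$ makes the sum of the two shifted spectra nonnegative.

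This change leaves $S_0$ fixed. It moves $S_+$ and $S_-$ in opposite directions by $2\sqrt3\,t\sin u/9$, which equals $S\chi$ up to third-order terms. So $r_0=1$ and $r_{\pm\sigma}\simeq1\pm\chi$. The bin contributes $\chi^2$ to Eq. (B3), and the sum is $\mathcal I$.

## APPENDIX C: WHEN NOISE CAN IMITATE THE BACKGROUND

In $\mathcal N_0$, the three spectra (6) depend linearly on the three averages $S_a,P^+,P^-$. We seek shifts of these averages that reproduce the signal. Let

$$\Sigma=\delta P^++\delta P^-,\qquad \Delta=\delta P^+-\delta P^-$$

in energy-density units. Matching the mean of $S_\pm$, then $S_0$, then the half difference of $S_\pm$ gives

$$
\delta\Omega_a+\frac\Sigma3=\Omega_{\rm gw},\qquad \frac34u^2\,\delta\Omega_a+\Sigma=S_0^h,\qquad 
-4\epsilon\,\delta\Omega_a+\frac{u\Delta}{3\sqrt3}=2\epsilon(\alpha-1)\,\Omega_{\rm gw}.\tag{C1}
$$

The numerical coefficients, including $\alpha-1$, have corrections of order $\epsilon^2$ and $u^2$. The term $S_0^h$ is negligible to the same accuracy. The system is nonsingular, and its solution is

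$$
\delta\Omega_a\simeq\Omega_{\rm gw}>0,\qquad 
\frac{\delta P^\pm}{S_p}\simeq-\frac{\Omega_{\rm gw}}{\Omega_p}\Big[\frac{u^2}{4}\mp\frac{2\sqrt3\,\epsilon(1+\alpha)}{u}\Big].\tag{C2}
$$

Any noise in $\mathcal N_0$ that reproduces the data must have these shifted averages. This requires $S_p+\delta P^\pm\ge0$ for both signs, which is Eq. (13).

Conversely, suppose Eq. (13) holds, and give every satellite the shifted spectra. Both the true covariance and the imitating one are invariant under cyclic permutation of the satellites. Both are therefore diagonal in $m$, and their diagonals agree. This proves Result 2.

Finally, let $\epsilon=0$ and allow noise in $\mathcal N$, so that $F_r$ and $F_t$ can be chosen independently. The signal has $S_+^h=S_-^h$. Equation (6) reproduces it exactly with

$$\delta F_t=0,\qquad \delta P^\pm=\tfrac12S_0^h,\qquad \delta F_r=S^h_+-\tfrac19(2+\cos u)S_0^h .$$

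These shifts are nonnegative at any amplitude, because $S_0^h\ll S_+^h$ in the band.

## APPENDIX D: FINITE SUSPENSION BANDWIDTH

A gravitational wave moves a satellite and its test masses alike, so Eq. (7) does not depend on the suspension. For the noise, we measure displacements from the common free-fall trajectory.

Let the transverse displacement of each test mass be $G(f)$ times that of the satellite. Independent transverse noise of a test mass only adds to its own $a^\pm$. The test-mass displacements are then $G\boldsymbol\xi+(1-G)q^\pm\mathbf n^\pm$. Projecting their equations of motion on $\mathbf n^\pm$ replaces $M$ in Eq. (4) by

$$
M_G=GM+(1-G)\big(1+\tfrac94\epsilon^2\big)\mathbb 1 .\tag{D1}
$$

The acceleration noise in $D_\pm$ is $\mathbf c_\pm\tilde{\mathbf g}$, with the row vectors $\mathbf c_\pm=-\omega^{-2}(1,\pm i\kappa)M_G^{-1}$. Take $\rho$ to be the largest generalized eigenvalue of ${\rm Re}(\mathbf c_\sigma^\dagger\mathbf c_\sigma)$ relative to ${\rm Re}(\mathbf c_{-\sigma}^\dagger\mathbf c_{-\sigma})$, and keep the formula for $\lambda$. Then $\langle Q\rangle\le0$ throughout $\mathcal N$, and the proof of Result 1 is unchanged.

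To first order, $\mathbf c_\pm\propto(1\mp2\epsilon G)(1,\pm i)$. The factor $1\mp4\epsilon$ in Eq. (8) becomes $1\mp4\epsilon\,{\rm Re}\,G$. Hence $1+\alpha$ becomes $\alpha-1+2\,{\rm Re}\,G$ in Eq. (16).

## APPENDIX E: EVALUATION FOR THE DIFFERENT SGWB MODELS

The nonrotating bounds in Table I are the largest amplitudes for which $\Omega_{\rm gw}\le\Omega_{\rm null}$ across the band. The power-law and flat spectra first touch $\Omega_{\rm null}$ at 0.1 mHz, and the single peak does so at 2.7 mHz.

For the rotating detector, Eq. (16) reads

$$
\mathcal I=3.19\,\frac{T_{\rm obs}}{2.5\ {\rm yr}}\int\frac{Y^2}{x}\,d\ln x .\tag{E1}
$$

The tables give $Y^2/x$, computed from Eqs. (9), (15) and (16). For the broad spectra we apply Simpson's rule and omit the small nonnegative contribution above 6.4 mHz.

| $x$ | 0.1 | 0.2 | 0.4 | 0.8 | 1.6 | 3.2 | 6.4 | Integral |
|---|---|---|---|---|---|---|---|---|
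| $\Omega_{\rm PL}=1.7\times10^{-9}$ | 0.003 | 0.028 | 0.159 | 0.518 | 0.798 | 0.641 | 0.221 | 1.59 |
| $\Omega_{\rm Flat}=2.3\times10^{-9}$ | 0.159 | 0.387 | 0.577 | 0.565 | 0.412 | 0.244 | 0.036 | 1.61 |

For the single peak we apply the trapezoidal rule at $x=3\cdot2^{j/4}$, where $\alpha=-1.634\,j$.

| $j$ | −7 | −6 | −5 | −4 | −3 | −2 | −1 | 0 | 1 | 2 | 3 | 4 | 5 | Integral |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $\Omega_{\rm SP}=10^{-9}$ | 0.00 | 0.01 | 0.11 | 0.90 | 2.69 | 2.97 | 1.42 | 0.19 | 0.05 | 0.51 | 0.49 | 0 | 0 | 1.62 |
| $\Omega_{\rm SP}=3\times10^{-8}$ | 0.1 | 3.7 | 21.0 | 27.1 | 17.5 | 8.2 | 2.7 | 0.3 | 0.1 | 1.2 | 2.8 | 4.1 | 2.2 | 15.8 |

The first three cases give $\mathcal I=5.1$, $5.1$ and $5.2$ in 2.5 years. The last gives $\mathcal I=5.0$ in three months. The expansion parameters $\epsilon(1+|\alpha|)$ and $u$ are at most a few percent wherever the integrand is appreciable.
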